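# Dirac procedure and the physical Hamiltonian for perturbations of the curved Bianchi class A universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge-invariant Hamiltonian for cosmological perturbations is known explicitly around Bianchi I, where each Fourier mode is reduced separately. In the other class A models the anisotropy couples arbitrarily many modes. We nevertheless carry out the Dirac procedure in closed form for types II, VI₀, VII₀, VIII and IX. The background is any spatially compact solution with a non-constant scalar field and without local rotational symmetry. We obtain canonical Dirac observables, an unconstrained Hamiltonian, the Kuchař decomposition and the spacetime metric, for all modes and near every instant. The main tool is a gauge in which the only spatial operator to be inverted is a Casimir operator. In Bianchi IX it is the number $-(j-1)(j+2)$. The vacuum Mixmaster universe is reduced in the same way, apart from isolated instants through which the solutions continue meromorphically.

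## 1. Introduction

The Universe need not have been isotropic close to the initial singularity, where shear and anisotropic curvature are expected to dominate the dynamics. A reduced phase space quantization of the inhomogeneities in that epoch requires their physical Hamiltonian, written in unconstrained and gauge-invariant canonical variables.

For the flat Bianchi I universe this problem is solved. Pereira, Pitrou and Uzan [1] treated it in configuration space, and Agullo, Olmedo and Sreenath [2] in phase space. Boldrin and Małkiewicz [3,4] used the Dirac procedure. They also related it to the Kuchař decomposition [5] for a general background, assuming that a valid gauge is given. Boldrin's thesis [4] proposes Bianchi II and IX as the next cases.

Less is known with spatial curvature. Explicit reductions exist for locally rotationally symmetric (LRS) backgrounds such as Bianchi III [6]. Hu and Regge [7] separated the Mixmaster perturbation equations in Wigner functions. Tanimoto [8] developed the harmonic analysis on Bianchi II and applied it to simpler fields. Recent work on general Bianchi types treats scalar perturbations in Newtonian gauge and pure tensor perturbations [9]. General constructions give the physical phase space through inverses of elliptic operators [10], or give local invariants that remain subject to differential identities [11]. To our knowledge, unconstrained canonical variables have not been found in closed form on a general background of any curved class A type.

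The difficulty is that the invariant derivatives do not commute. In Bianchi IX they couple $2j+1$ modes of spin $j$, and in the other types infinitely many. The Poisson brackets of the usual gauge conditions with the constraints then form an operator without an explicit inverse.

The aim of this work is to prove the following result. Consider a spatially compact, non-LRS background of type II, VI₀, VII₀, VIII or IX, with a non-constant scalar field in any smooth potential. **Every instant has a neighbourhood in which the following holds in all mode sectors.**

1. The gauge is fixed and all four constraints are solved by finitely many explicit substitutions. The only spatial operator inverted is a Casimir operator or, on its kernel, another diagonal operator.
2. The linearized solutions modulo gauge are in one-to-one correspondence with the solutions of an unconstrained Hamiltonian system. It has three canonical pairs of scalar fields, and one further degree of freedom for each Killing vector.
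3. The Dirac observables, the Kuchař variables, the lapse and the shift are explicit in the same sense.

Two ingredients are borrowed. Variables that diagonalize the metric and the momentum simultaneously come from studies of the cosmological singularity [12]. The algebraic elimination of two components of a vector field by a contact form underlies Gray's theorem and Rumin's complex [13]. The new step is to combine them with a condition that turns the remaining gauge operator into a Casimir operator.

Sec. 2 expands the canonical formalism and Sec. 3 introduces the modes. Sec. 4 performs the reduction when the three expansion rates are distinct, and Sec. 5 removes this restriction. Sec. 6 treats the vacuum, and Sec. 7 specializes to Bianchi IX.

## 2. Perturbative expansion of the canonical formalism

### 2.1 The anisotropic model

Let $\Sigma$ be the quotient of a simply connected class A group by a cocompact lattice. It carries an invariant frame $e_i$, with dual $\sigma^i$, such that

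$$[e_1,e_2]=n_3e_3,\qquad [e_2,e_3]=n_1e_1,\qquad [e_3,e_1]=n_2e_2,\qquad n_3=1. \tag{1}$$

| Type | II | VI₀ | VII₀ | VIII | IX |
|---|---|---|---|---|---|
| $(n_1,n_2)$ | $(0,0)$ | $(-1,0)$ | $(1,0)$ | $(-1,-1)$ | $(1,1)$ |

Integrals and densities refer to $\sigma^{123}=\sigma^1\wedge\sigma^2\wedge\sigma^3$, for which the $e_i$ are antisymmetric operators. Sums over frame indices are always written out. When $i\ne j$, the letter $k$ denotes the third index.

With $16\pi G=1$ the scalar constraint is

$$\mathcal H_0=q^{-1/2}\big(\pi^{ab}\pi_{ab}-\tfrac12\pi^2+\tfrac12\pi_\phi^2\big)+q^{1/2}\big(-R+\tfrac12|d\phi|^2+V\big).$$

The background can be taken diagonal [14]:

$$ds^2=-v^2dt^2+\sum_i a_i^2(\sigma^i)^2,\qquad \bar\pi=\sum_i p_ia_i^{-2}\,e_i\otimes e_i,\qquad v=a_1a_2a_3 .$$

We use the abbreviations

$$A_i=n_ia_i^2,\qquad \lambda_i=A_i-\tfrac12\sum_lA_l,\qquad h_i=p_i-\tfrac12\sum_lp_l,\qquad b_i=v^2/a_i^2 .$$

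The background constraint and equations of motion are

$$\sum_i(p_ih_i+A_i\lambda_i)+\tfrac12p_\phi^2+v^2V=0, \tag{2}$$

$$\dot a_i=h_ia_i,\qquad \dot p_i=-2A_i\lambda_i-v^2V,\qquad \dot\phi=p_\phi,\qquad \dot p_\phi=-v^2V'. \tag{3}$$

In particular,

$$\dot p_i-\dot p_j=2\lambda_k(A_i-A_j). \tag{4}$$

The background is **LRS** if $A_i=A_j$ and $p_i=p_j$ for some $i\neq j$. By (3) and (4), this holds either at all times or never. Until Sec. 5 we work on a time interval where the $p_i$ are distinct.

### 2.2 Principal-frame variables

Near the background, the metric and the momentum have a common smooth eigenframe. We can therefore write

$$q=\sum_ia_i^2\,\theta^i\otimes\theta^i,\qquad \pi=\sum_i\mathsf p_i\,a_i^{-2}\,\theta_i\otimes\theta_i, \tag{5}$$

where $\theta^i=\sigma^i+\sum_jf^i{}_j\sigma^j$, the frame $\theta_i$ is dual to $\theta^i$, and $\mathsf p_i=p_i+\delta p_i$. To first order,

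$$\delta q_{ij}=a_i^2f^i{}_j+a_j^2f^j{}_i,\qquad 
\delta\pi^{ij}=\frac{\delta^{ij}\delta p_i-p_if^j{}_i}{a_i^2}-\frac{p_jf^i{}_j}{a_j^2}. \tag{6}$$

For $i\neq j$ the map $(f^i{}_j,f^j{}_i)\mapsto(\delta q_{ij},\delta\pi^{ij})$ has determinant $p_j-p_i$. The twelve variables $(f^i{}_j,\delta p_i)$ are thus equivalent to the ADM perturbations.

We put $f_i=f^i{}_i$ and $F=\sum_if_i$. The full perturbation is denoted by $z$, and its **diagonal part** by $x=(f_i,\delta p_i,\delta\phi,\delta\pi_\phi)$. The lapse is $v(1+\delta N^0)$ and the shift is $\delta N^i$.

### 2.3 Second-order Hamiltonian

Define $\mathsf m^{ij}$ by $\theta^j\wedge d\theta^i=-\mathsf m^{ij}\sigma^{123}$. It is exactly quadratic in $f$:

$$\mathsf m^{ij}=n_i\delta^{ij}+m^{ij}+\sum_l\big(m^{il}-n_if^l{}_i\big)f^j{}_l,$$

$$m^{ij}=n_if^j{}_i+n_jf^i{}_j-\sum_{r,l}\epsilon_{jrl}\,e_rf^i{}_l. \tag{7}$$

The orthonormal frame $E_i=\theta_i/a_i$ has structure functions $M^{ij}=a_ia_j\mathsf m^{ij}/\sqrt q$. Put $\alpha_i=\frac12\sum_{j,l}\epsilon_{ijl}M^{jl}$. The standard formula for the curvature [15] is

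$$R=\sum_i(4E_i\alpha_i-6\alpha_i^2)-\sum_{i,j}\big(M^{(ij)}\big)^2+\tfrac12(\operatorname{tr}M)^2 .$$

Since $\operatorname{div}\alpha=\sum_i(E_i\alpha_i-2\alpha_i^2)$, this equals $-\operatorname{tr}M^2+\frac12(\operatorname{tr}M)^2+4\operatorname{div}\alpha$. Hence

$$v\mathcal H_0=\frac{W}{\det(1+f)}+v^2\det(1+f)\big(\tfrac12|d\phi|^2+V\big)-4v\sqrt q\operatorname{div}\alpha, \tag{8}$$

$$W=\sum_i\mathsf p_i^2-\tfrac12\Big(\sum_i\mathsf p_i\Big)^2+\tfrac12\pi_\phi^2+\sum_{i,j}a_i^2a_j^2\mathsf m^{ij}\mathsf m^{ji}-\tfrac12\Big(\sum_ia_i^2\mathsf m^{ii}\Big)^2 .$$

By (2), the zeroth-order part of $W$ is $-v^2V$. Its first-order part is

$$W_1=2\sum_i\big(h_i\delta p_i+a_i^2\lambda_im^{ii}\big)+p_\phi\delta\pi_\phi .$$

We insert $\det(1+f)^{\pm1}=1\pm F+\frac12F^2\mp\frac12\operatorname{tr}f^2+\dots$ into (8) and use (3). Up to a divergence, the second-order part is $\mathcal H^{(2)}+\sum_{i,j}\dot p_if^i{}_jf^j{}_i$, where

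$$\begin{aligned}
\mathcal H^{(2)}={}&\sum_i\delta p_i^2-\tfrac12\Big(\sum_i\delta p_i\Big)^2+\tfrac12\delta\pi_\phi^2-FW_1\\
&+\sum_{i,j}\big(a_i^2a_j^2m^{ij}m^{ji}+2a_i^2\lambda_if^i{}_jm^{ij}\big)-\tfrac12\Big(\sum_ia_i^2m^{ii}\Big)^2\\
&+\tfrac12\sum_ib_i(e_i\delta\phi)^2+v^2\big(\tfrac12V''\delta\phi^2+V'F\,\delta\phi\big).
\end{aligned} \tag{9}$$

The kinetic term of the action is $\pi^{ab}\dot q_{ab}=2\sum_i\mathsf p_i\big(h_i+\dot\theta^i(\theta_i)\big)$. Its second-order part is $2\sum_i\delta p_i\dot f_i$ plus

$$-2\sum_{i,j}p_i\dot f^i{}_jf^j{}_i\simeq\sum_{i,j}(p_i-p_j)f^i{}_j\dot f^j{}_i+\sum_{i,j}\dot p_if^i{}_jf^j{}_i ,$$

where $\simeq$ means equality up to total derivatives. The two terms containing $\dot p_i$ cancel in the Lagrangian, which becomes

$$L=\tfrac12\Omega(z,\dot z)-\int\Big(\mathcal H^{(2)}+\sum_\mu\delta N^\mu\delta\mathcal H_\mu\Big). \tag{10}$$

The **symplectic form** is

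$$\Omega(z,z')=\int\Big[\omega(x,x')+2\sum_{i\neq j}(p_i-p_j)f^i{}_jf'^j{}_i\Big], \tag{11}$$

$$\omega(x,x')=2\sum_i(\delta p_if'_i-\delta p'_if_i)+\delta\pi_\phi\delta\phi'-\delta\pi'_\phi\delta\phi .$$

### 2.4 First-order constraints

For cyclic $(i,j,k)$, Eq. (7) gives

$$2a_i\,\delta\alpha_i=m^{jk}-m^{kj}=e_jf^j{}_i+e_kf^k{}_i-e_i(f_j+f_k).$$

The first-order part of (8) is therefore

$$\begin{aligned}
\delta\mathcal H_0={}&2\sum_i(h_i\delta p_i-\dot p_if_i)+p_\phi\delta\pi_\phi-\dot p_\phi\delta\phi\\
&+2\sum_{i\ne j}\Big[b_je_j\big(e_jf_i-e_if^i{}_j\big)+a_i^2\lambda_i\epsilon_{ijk}e_kf^i{}_j\Big].
\end{aligned}\tag{12}$$

The constraints generate the **gauge transformations** $z\mapsto z+\mathsf G\xi$ through

$$\int\sum_\mu\xi^\mu\delta\mathcal H_\mu=\Omega(z,\mathsf G\xi). \tag{13}$$

The action of $\xi^0$ follows from (11) and (12). The action of $\xi^i$ is the Lie derivative of the one-forms $\sigma^i$ and of the densities $p_i$, $p_\phi$. The components of $\mathsf G\xi$ are

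$$\begin{aligned}
f_i&=h_i\xi^0+e_i\xi^i,\\
f^i{}_j&=\frac{b_ie_je_i-a_j^2\lambda_j\epsilon_{ijk}e_k}{p_i-p_j}\,\xi^0+e_j\xi^i+n_i\epsilon_{ijk}\xi^k\qquad(i\ne j),\\
\delta p_i&=\Big(\dot p_i-\sum_{j\neq i}b_je_j^2\Big)\xi^0+p_i\sum_le_l\xi^l,\\
\delta\phi&=p_\phi\xi^0,\qquad \delta\pi_\phi=\dot p_\phi\xi^0+p_\phi\sum_le_l\xi^l .
\end{aligned}\tag{14}$$

To write the vector constraints we define

$$r_{ij}=(p_i-p_j)f^i{}_j\quad(i\neq j),\qquad r_{ii}=\delta p_i-\Theta,\qquad\Theta=\sum_lp_lf_l+\tfrac12p_\phi\delta\phi .$$

Inserting the spatial part of (14) into (13) and integrating by parts gives

$$\tfrac12\delta\mathcal H_k=-\sum_le_lr_{lk}+n_ir_{ji}-n_jr_{ij},\qquad(i,j,k)\ \text{cyclic}. \tag{15}$$

We shall use two standard properties of the linearized constraints on a background solution [4]. They commute with each other, and the evolution preserves their vanishing.

## 3. Mode decomposition

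The space $L^2(\Sigma)$ is a discrete orthogonal sum of subspaces irreducible under right translations [16]. We call the smooth real functions in one such subspace a **sector**. Each sector is preserved by the $e_i$, so different sectors decouple in (10). From now on all frame components belong to one sector.

By (1), the shifted **Casimir operator**

$$\mathcal C=n_1e_1^2+n_2e_2^2+e_3^2+2n_1n_2 \tag{16}$$

commutes with every $e_i$. It is a real number on each sector, independent of time. In type IX we have $\sum_ie_i^2=-j(j+1)$, so $\mathcal C=-(j-1)(j+2)$.

In sectors with $\mathcal C=0$ we use instead

$$\mathcal K_0=e_1^2+e_2^2+n_1+n_2,$$

whose kernel in the sector we call $\mathcal N$. This operator is diagonal in each case.

- **Type II.** Here $\mathcal C=e_3^2$, so $e_3=0$. The sector consists of Fourier modes on the base torus, where $\mathcal K_0$ is a number. It vanishes only on constants.
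- **Types VI₀ and VII₀.** Here $e_1=e_3=0$. For VII₀ this follows by integrating $\chi\,\mathcal C\chi$. For VI₀, $\Sigma$ is a torus bundle with hyperbolic monodromy [17]. The eigendirections $e_3\pm e_1$ have irrational slope, so $\mathcal C=(e_3-e_1)(e_3+e_1)$ annihilates only functions constant on the fibres. In both types $\mathcal K_0=e_2^2+n_1$ is a number, which can vanish only for VII₀.
- **Type VIII.** Here $\mathcal K_0=e_3^2$ is diagonal in the weight basis of the elliptic generator $e_3$. It is invertible because $\mathcal K_0=e_1^2+e_2^2-2\le-2$.
- **Type IX.** Here $j=1$ and $\mathcal K_0=-e_3^2$. The kernel is the mode annihilated by $e_3$.

In all cases every $\chi\in\mathcal N$ satisfies

$$e_3\chi=e_1e_2\chi=e_2e_1\chi=(e_1^2+n_2)\chi=(e_2^2+n_1)\chi=0. \tag{17}$$

This is immediate for II and VII₀. For IX it follows from (1), since spin one is the adjoint representation and $\chi$ corresponds to $e_3$. When $\mathcal C\neq0$ we set $\mathcal N=0$.

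## 4. The physical Hamiltonian

The reduction has three steps:

- we choose four commuting gauge-fixing functions on which the gauge transformations act triangularly;
- we solve the constraints for the four conjugate variables;
- we substitute the solution into the Lagrangian.

We assume $\mathcal N=0$ until Sec. 4.7.

### 4.1 Time gauge

Consider a linear canonical change of the diagonal variables,

$$x=S(t)\,(T,P_T,Q_I,\tilde P_I),$$

where $S$ is a numerical matrix with two properties:

(a) $T$ is a linear combination of $\delta\phi$, $\delta\pi_\phi-p_\phi F$ and the $\delta p_i-p_iF$;

(b) $Q_3-f_3$ is a multiple of $f_3-f_1-f_2$.

By (a) and (14), $T$ is invariant under spatial transformations, and $T(\mathsf G\xi)=\mathcal L\xi^0$ for a symmetric operator $\mathcal L$. We require $\mathcal L$ to be invertible and impose $T=0$.

With a scalar field we put $\psi=\delta\pi_\phi-p_\phi F$ and choose

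$$\begin{gathered}
T=\cos\beta\,\delta\phi+\sin\beta\,\psi,\qquad P_T=\cos\beta\,\psi-\sin\beta\,\delta\phi,\\
Q_i=f_i,\qquad \tilde P_i=2\delta p_i-p_\phi\delta\phi .
\end{gathered}\tag{18}$$

This transformation is canonical for $\omega$, and

$$\mathcal L=p_\phi\cos\beta+\gamma\sin\beta,\qquad\gamma=\dot p_\phi-p_\phi\dot v/v .$$

If $p_\phi$ and $\gamma$ vanished at the same instant, then $V'$ would vanish there too, and $\phi$ would be constant by (3). We can thus take $(\cos\beta,\sin\beta)$ along $(p_\phi,\gamma)$, so that $\mathcal L$ is a positive number **at all times**. Where $p_\phi\neq0$ one may simply take $\beta=0$, the comoving gauge.

### 4.2 Contact gauge

Under spatial transformations, (14) gives

$$f^3{}_1=e_1\xi^3+\xi^2,\qquad f^3{}_2=e_2\xi^3-\xi^1 .$$

The conditions $f^3{}_1=f^3{}_2=0$ therefore fix $\xi^1$ and $\xi^2$ algebraically. They say that the principal plane $\ker\theta^3$ coincides with the contact distribution $\ker\sigma^3$.

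The residual transformations are the contact vector fields $\xi_\chi=(e_2\chi,-e_1\chi,\chi)$. They act by

$$\begin{gathered}
f_1=e_1e_2\chi,\qquad f_2=-e_2e_1\chi,\qquad f_3=e_3\chi,\\
f^1{}_2=(e_2^2+n_1)\chi,\qquad f^2{}_1=-(e_1^2+n_2)\chi,\\
f^1{}_3=e_2e_3\chi,\qquad f^2{}_3=-e_1e_3\chi .
\end{gathered}\tag{19}$$

Here $f_3-f_1-f_2=0$, so $Q_3$ changes by $e_3\chi$, by (b).

For the last gauge-fixing function we take

$$B=wf^1{}_2-f^2{}_1+JQ_3, \tag{20}$$

with a constant $w$ and a time-independent antisymmetric operator $J$. By (19) it changes by $\mathcal K\chi$, where

$$\mathcal K=e_1^2+n_2+w(e_2^2+n_1)+Je_3. \tag{21}$$

The decisive point is that $w$ and $J$ can be chosen to make $\mathcal K$ trivial to invert:

| Sector | $w$ | $J$ | $\mathcal K$ |
|---|---|---|---|
| $\mathcal C\neq0$, types VI₀, VII₀, VIII, IX | $n_1n_2$ | $n_1e_3$ | $n_1\mathcal C$ |
| $\mathcal C\neq0$, type II | $0$ | $e_3(1-e_1^2/\mathcal C)$ | $\mathcal C$ |
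| $\mathcal C=0$ | $1$ | $0$ | $\mathcal K_0$ |

The **contact gauge** is

$$T=f^3{}_1=f^3{}_2=B=0. \tag{22}$$

For any $z$, define successively

$$\begin{aligned}
\xi^0&=\mathcal L^{-1}T(z), & z'&=z-\mathsf G(\xi^0,0),\\
\eta&=(-f'^3{}_2,\,f'^3{}_1,\,0), & z''&=z'-\mathsf G(0,\eta),\\
\chi&=\mathcal K^{-1}B(z''), & \Xi z&=(\xi^0,\ \eta+\xi_\chi).
\end{aligned}\tag{23}$$

Each step preserves the conditions already imposed. Thus $\Xi z$ is the unique parameter for which $z-\mathsf G\Xi z$ satisfies (22). In particular $\Xi\mathsf G=1$.

### 4.3 Solution of the constraints

Put $\Delta=p_1-p_2$ and $s=f^1{}_2$, and define

$$P_3=\tilde P_3-2\Delta Js,\qquad P_I=\tilde P_I\quad(I\neq3). \tag{24}$$

Since $f^2{}_1=ws+JQ_3-B$, a potential for the symplectic form (11) at fixed time is

$$\int\Big[P_T\,dT+2\sum_{i=1,2}(p_i-p_3)f^i{}_3\,df^3{}_i-2\Delta s\,dB+\sum_IP_I\,dQ_I\Big]. \tag{25}$$

The four functions (22) therefore commute with each other and with the canonical pairs $y=(Q_I,P_I)$. We solve the constraints for their conjugates $P_T$, $f^1{}_3$, $f^2{}_3$ and $s$.

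In the gauge (22) we have $r_{31}=r_{32}=0$. The constraints $\delta\mathcal H_1=\delta\mathcal H_2=0$ become

$$r_{23}=-e_1r_{11}-e_2r_{21},\qquad r_{13}=e_1r_{12}+e_2r_{22}. \tag{26}$$

Substituting these into $\delta\mathcal H_3=0$, with $r_{12}=\Delta f^1{}_2$ and $r_{21}=-\Delta f^2{}_1$, gives

$$\Delta\big[(e_1^2+n_2)f^1{}_2+(e_2^2+n_1)f^2{}_1\big]=\mathcal D(x), \tag{27}$$

$$\mathcal D(x)=e_2e_1r_{11}-e_1e_2r_{22}-e_3r_{33}.$$

We need the dependence of $\mathcal D$ on $P_T$ and $\tilde P_3$. Let $x_i$ be the diagonal vector with $f_l=\delta_{li}$, $\delta p_l=p_l$, $\delta\phi=0$ and $\delta\pi_\phi=p_\phi$. Then $2r_{ii}=\omega(x,x_i)$, so the coefficients of $P_T$ and $\tilde P_3$ in $2r_{ii}$ are $T(x_i)$ and $Q_3(x_i)$.

By (a), $T(x_i)=0$, and $P_T$ does not enter the vector constraints. By (b), the three numbers $Q_3(x_i)$ are $(-c,-c,1+c)$ for some $c$. Hence $\tilde P_3$ enters $\mathcal D$ only as $-\frac12e_3\tilde P_3$.

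Let $x^\circ=S\,(0,0,Q_I,P_I)$. By (24), $\mathcal D(x)=\mathcal D(x^\circ)-\Delta e_3Js$. Since $J$ commutes with $e_3$, the coefficient of $s$ in (27) is exactly $\Delta\mathcal K$. Finally, (13) shows that $P_T$ enters $\delta\mathcal H_0$ as $\mathcal LP_T$.

The **unique solution** of the constraints and gauge conditions is obtained by evaluating, in this order,

$$\boxed{\begin{aligned}
f^1{}_2=s&=\mathcal K^{-1}\big[\Delta^{-1}\mathcal D(x^\circ)-(e_2^2+n_1)JQ_3\big],\\
f^2{}_1&=ws+JQ_3,\qquad \tilde P_3=P_3+2\Delta Js,\\
f^1{}_3&=\frac{\Delta\,e_1s+e_2r_{22}}{p_1-p_3},\qquad f^2{}_3=\frac{\Delta\,e_2f^2{}_1-e_1r_{11}}{p_2-p_3},\\
P_T&=-\mathcal L^{-1}\,\delta\mathcal H_0\big|_{P_T=0}.
\end{aligned}}\tag{28}$$

We denote it by $z=\mathsf Zy$. The fields $Q_I$ and $P_I$ are arbitrary.

### 4.4 Physical Hamiltonian

We insert $z=\mathsf Zy$ into (10). The diagonal kinetic term gives

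$$\tfrac12\omega(x,\dot x)\simeq\sum_I\tilde P_I\dot Q_I-\mathcal H_S,\qquad \mathcal H_S=-\tfrac12\omega(x,\dot SS^{-1}x).$$

For the choice (18), at $T=0$, this **extra Hamiltonian** is

$$\mathcal H_S=\dot p_\phi F\,\delta\phi+\tfrac12\dot\beta P_T^2 .$$

It vanishes in the comoving gauge.

The only surviving off-diagonal kinetic term is

$$\Delta\big(s\dot f^2{}_1-\dot sf^2{}_1\big)\simeq2\Delta s\,\frac{d}{dt}(f^2{}_1-ws)+\dot\Delta\,s\,(f^2{}_1-ws).$$

The first term on the right integrates to $-2\Delta\int(Js)\dot Q_3$, which turns $\tilde P_3$ into $P_3$. We arrive at $L\simeq\int\sum_IP_I\dot Q_I-H_{\rm phys}$, with

$$\boxed{H_{\rm phys}=\int\Big[\mathcal H^{(2)}+\mathcal H_S-\dot\Delta\,s\,(f^2{}_1-ws)\Big]_{z=\mathsf Zy}.}\tag{29}$$

Here $\mathcal H^{(2)}$ is given by (9), and $\dot\Delta$ by (4).

### 4.5 Dirac observables and Kuchař decomposition

Equations (18) and (24) define $y$ on the whole kinematical phase space. The **Dirac observables** are

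$$\hat y(z)=y(z-\mathsf G\Xi z). \tag{30}$$

For example, $\hat Q_i=f_i-h_i\xi^0-e_i\xi^i$, with $\xi=\Xi z$ given by (23).

They are gauge-invariant because $\Xi\mathsf G=1$. They are also complete. If $z$ satisfies the constraints, so does $z-\mathsf G\Xi z$, and uniqueness in (28) gives

$$z=\mathsf Z\hat y(z)+\mathsf G\Xi z. \tag{31}$$

By (23), $\Xi$ is an invertible linear function of the four gauge-fixing functions. By (25), its components commute with each other and with $y$. Since $\hat y$ differs from $y$ by terms linear in $\Xi$, it has the same canonical brackets as $y$ and commutes with $\Xi$. The relation $\Xi\mathsf G=1$ says that $\Xi^\mu$ is conjugate to $\delta\mathcal H_\mu$.

The elimination in Sec. 4.3 also works when the constraints and gauge-fixing functions take arbitrary prescribed values, since these only add known terms. Therefore

$$(\Xi^\mu,\ \delta\mathcal H_\mu,\ \hat Q_I,\ \hat P_I)$$

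are canonical coordinates on the kinematical phase space. This is the **Kuchař decomposition**.

### 4.6 Spacetime reconstruction

We now show that no field equation is lost by fixing the gauge in the Lagrangian. The variation of (10) with respect to $z$ has the form

$$\Omega(\delta z,\ \dot z-\mathsf Xz-\mathsf G\,\delta N),$$

where the differential operator $\mathsf X$ is read off from

$$\Omega(\delta z,\mathsf Xz)=\delta\!\int\mathcal H^{(2)}-\tfrac12\dot\Omega(\delta z,z).$$

The linearized Einstein equations consist of the constraints and $\dot z=\mathsf Xz+\mathsf G\,\delta N$.

Let $z(t)=\mathsf Zy(t)$ for an arbitrary curve $y(t)$. This curve satisfies the constraints at all times, and the evolution $\mathsf X$ preserves them. Subtracting the two resulting identities shows that $\dot z-\mathsf Xz$ satisfies the constraints. By (31),

$$\dot z-\mathsf Xz=\mathsf Zy_1+\mathsf G\zeta$$

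for unique $y_1$ and $\zeta$.

The Hamilton equations of (29) state that $\Omega(\mathsf Z\delta y,\dot z-\mathsf Xz)=0$ for all $\delta y$. The term with $\zeta$ vanishes by (13). The form $\Omega(\mathsf Z\,\cdot,\mathsf Z\,\cdot)$ is canonical by (25). The Hamilton equations are therefore equivalent to $y_1=0$.

Thus $y$ solves the reduced equations exactly when $\mathsf Zy$ solves all the linearized Einstein equations, with **lapse and shift**

$$\delta N=\Xi(\dot z-\mathsf Xz). \tag{32}$$

In the comoving gauge, for instance, $\delta N^0=F-\delta\pi_\phi/p_\phi$. The three-metric follows from (6). Every solution of the linearized equations is brought to this form by the transformation with parameter $-\Xi z$.

### 4.7 Killing modes

Suppose that $\mathcal N\ne0$, so that $w=1$ and $J=0$. By (17) and (19), the fields $\xi_\chi$ with $\chi\in\mathcal N$ act trivially. By Secs. 4.1 and 4.2 they exhaust the kernel of $\mathsf G$, so they are the Killing vectors in this sector.

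Let $\Pi$ be the orthogonal projector on $\mathcal N$. By (17), the $\Pi$-component of (27) holds identically. We impose only $(1-\Pi)B=0$ and let $\mathcal K^{-1}$ act on $\mathcal N^\perp$. According to (25), one additional canonical pair survives for each dimension of $\mathcal N$:

$$Q_0=\Pi B,\qquad P_0=-2\Delta\,\Pi s .$$

This pair drops out of (27), again by (17). The formulas for $s$ and $f^2{}_1$ in (28) become

$$s=\Delta^{-1}\big[\mathcal K^{-1}\mathcal D(x^\circ)-\tfrac12P_0\big],\qquad f^2{}_1=s-Q_0 .$$

The rest of (28), the Hamiltonian (29) and the arguments above are unchanged, with gauge parameters taken modulo Killing vectors.

## 5. Coinciding expansion rates

The variables (5) fail when two of the $p_i$ coincide. We show that a preliminary canonical transformation removes the degeneracy at any given instant $t_0$.

We use the composition of two time-independent transformations. The first is the flow, for a small parameter $\varepsilon_0$, of $\int q^{-1/2}|\pi^{\rm TF}|^2$, where $\pi^{\rm TF}$ is the trace-free momentum. On the background it preserves $p_i-p_j$ and shifts $\ln(a_i/a_j)$ by $\varepsilon_0(p_i-p_j)/v$. The second is

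$$\pi^{ab}\mapsto\pi^{ab}+\sqrt q\,\big(\varepsilon_1G^{ab}+\varepsilon_2Y^{ab}\big), \tag{33}$$

where $G^{ab}$ and $Y^{ab}$ are the Einstein and Cotton–York tensors of $q$. It is canonical because both densities are variational derivatives [18].

Both transformations commute with spatial diffeomorphisms and preserve $\sqrt q$, $\phi$ and $\pi_\phi$. They keep the background diagonal. Their linearizations, and the inverses of these, are polynomials in the $e_i$.

Now define (5) using the transformed data, with eigenvalues $p'_i$. The symplectic form, the spatial gauge transformations and the vector constraints keep their form. The function $T$ in (18) is unchanged, because $F=\delta\sqrt q/\sqrt q$, and so $\mathcal L$ is unchanged. The expressions $\mathcal H^{(2)}$ and $\delta\mathcal H_0$, and with them the action of $\xi^0$, are replaced by their transforms, which are again local. Their particular form entered Sec. 4 only through $\mathcal L$. It therefore suffices to make the $p'_i(t_0)$ distinct.

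Put $\mu_i=-\lambda_i/v$. The background connection is $\nabla_{E_i}E_j=\mu_i\epsilon_{ijk}E_k$, and the Ricci eigenvalues are $R_1=2\mu_2\mu_3$ and its cyclic permutations [19]. Taking the curl of the Schouten tensor gives, up to an overall sign,

$$Y_1=\mu_2(R_3-R_1)+\mu_3(R_2-R_1).$$

Hence

$$G_1-G_2=2\mu_3(\mu_2-\mu_1),\qquad (Y_1-Y_2)\big|_{\mu_3=0}=2\mu_1\mu_2(\mu_2-\mu_1),$$

where $\mu_2-\mu_1=(A_1-A_2)/v$, and similarly for the other pairs. The equalities $G_i=G_j$ and $Y_i=Y_j$ thus imply that $A_i=A_j$ or that the slice is flat.

If the slice is not flat, take $\varepsilon_0=0$. The background is not LRS, so each difference

$$p'_i-p'_j=p_i-p_j+\varepsilon_1v(G_i-G_j)+\varepsilon_2v(Y_i-Y_j)$$

is a non-zero affine function of $(\varepsilon_1,\varepsilon_2)$. Any choice outside at most three lines makes the $p_i'$ distinct.

If the slice is flat, two of the $\mu_i$ vanish. This happens only in type VII₀ with $A_1=A_3$. Then $p_1\ne p_3$, since the background is not LRS. A small $\varepsilon_0\neq0$ makes the three $A_i$ distinct, and the previous argument applies.

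The neighbourhood of $t_0$ obtained in this way does not depend on the sector. On overlaps, two descriptions are related by the canonical map $y'=\hat y'(\mathsf Zy)$. This completes the proof of the result stated in the Introduction.

## 6. Vacuum case

We now drop the scalar field and take $V$ constant. Only the time gauge has to be replaced. Choose weights $u_i(t)$ with $\ell=u_3-u_1-u_2\neq0$, and set

$$U=\frac{f_3-f_1-f_2}{\ell},\qquad\rho=2\sum_iu_ip_i .$$

There are two physical pairs, labelled $I=1,3$:

$$\begin{aligned}
T&=2\sum_iu_i(\delta p_i-p_iF), & P_T&=-U,\\
Q_1&=f_1-u_1U, & \tilde P_1&=2(\delta p_1-\delta p_2),\\
Q_3&=f_3-u_3U, & \tilde P_3&=2(\delta p_2+\delta p_3)-2\rho U .
\end{aligned}\tag{34}$$

We have $(f_1,f_2,f_3)=(Q_1,Q_3-Q_1,Q_3)+U(u_1,u_2,u_3)$. Substituting this into $2\sum_i\delta p_i\dot f_i$ shows that (34) is canonical, and that at $T=0$

$$\mathcal H_S=2\dot\rho\,Q_3U+\tfrac12U^2\frac{d}{dt}\Big(\rho\sum_iu_i\Big)-2U\sum_i\dot u_i\delta p_i .$$

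Properties (a) and (b) hold, and (14) gives

$$\mathcal L=2\sum_i\Big[u_i\Big(\dot p_i-p_i\frac{\dot v}v\Big)+\Big(u_i-\sum_lu_l\Big)b_ie_i^2\Big].$$

The choice $u_i=\lambda_i$ gives $(u_i-\sum_lu_l)b_i=n_iv^2$, so the Casimir operator appears a second time:

$$\mathcal L=2\big[v^2(\mathcal C-2n_1n_2)+g\big],\qquad g=\sum_i\lambda_i\Big(\dot p_i-p_i\frac{\dot v}v\Big). \tag{35}$$

For this choice $\ell=\frac12(3A_3-A_1-A_2)$. It is positive in types II, VI₀ and VIII. In types VII₀ and IX it is positive near any instant at which the axes are labelled so that $A_3$ is largest.

Thus (28) and (29) remain closed formulas wherever the $p_i$ are distinct and the number (35) is non-zero. At a given instant the latter condition excludes at most one eigenvalue of $\mathcal C$. For $V=0$ that eigenvalue can be treated with $u_i=1$. Equations (2) and (3) then give the positive elliptic operator $\mathcal L=4\sum_i(h_i^2-b_ie_i^2)$, which is invertible, though not in closed form.

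For the **vacuum Mixmaster universe**, that is, non-LRS type IX with $V=0$, the exceptional instants are isolated for every $j$. The background is analytic, so it suffices to show that no denominator vanishes identically.

- There is an instant of maximal volume [20]. There $g=-2\sum_iA_i\lambda_i^2<0$, so $\mathcal L=2[g-v^2j(j+1)]<0$.
- If $p_1\equiv p_2$, then (4) forces $\lambda_3\equiv0$, that is, $A_3=A_1+A_2$. Since $h_1=h_2$, this gives $p_3\equiv p_1$. By (4), $\lambda_2(A_3-A_1)=-A_1A_2$ must then vanish, which is impossible. The other pairs are treated alike.
- With the labelling chosen at one instant as above, $\ell\not\equiv0$.

In the gauge $\delta N=0$, the ADM perturbations of spin $j$ obey a finite linear system with analytic coefficients. The observables (30) are consequently meromorphic in $t$. Every reduced solution continues uniquely through the exceptional instants, with at most poles.

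## 7. The Bianchi IX universe

As an example, take type IX with a scalar field, $j\neq1$ and $\beta=0$. Then $\delta\phi=0$, $Q_i=\delta q_{ii}/2a_i^2$ and $\Theta=\sum_ip_iQ_i$. The first lines of (28) read

$$s=-\frac{e_2e_1P_1-e_1e_2P_2-e_3P_3+4e_3\Theta-2\Delta(e_2^2+1)e_3Q_3}{2\Delta\,(j-1)(j+2)},$$

$$f^2{}_1=s+e_3Q_3,\qquad \delta p_1=\tfrac12P_1,\qquad\delta p_2=\tfrac12P_2,\qquad\delta p_3=\tfrac12P_3+\Delta e_3s .$$

Three observations follow.

i) The scalar mode and both gravitational-wave polarizations are carried by local perturbations of the three scale factors. Like the scalar gravity-wave gauge of [3], the contact gauge has no isotropic counterpart.

ii) In the basis $|j,m\rangle$, the operator $e_3$ is diagonal and $e_1,e_2$ change $m$ by one. In terms of $e_1,e_2$, the orders of $s$, $f^i{}_3$ and $P_T$ are at most $2$, $3$ and $4$. Each factor in the quadratic expression (29) then has order at most $5$. For both (18) and (34) with $u_i=\lambda_i$, the Hamiltonian is therefore a **band matrix** with $|m-m'|\le10$, whatever the value of $j$.

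iii) On $S^3$ we find $3(2j+1)^2$ degrees of freedom for $j\neq1$, and $27+3$ for $j=1$. For every $j>0$ this agrees with the closed Friedmann universe, whose physical modes are the tensor harmonics $(j,j\pm2)$ and the scalar harmonics $(j,j)$ with $j\geq1$.

## 8. Summary and future prospects

We have extended the explicit Dirac procedure from Bianchi I to the five other class A types. The constraints are solved by (28), the physical Hamiltonian is (29), the Dirac observables are (30), and the spacetime is reconstructed by (6) and (32). No expansion in the anisotropy or in the curvature was made. With a scalar field and $\mathcal C\neq0$, all these expressions are polynomials in the invariant derivatives and $\mathcal C^{-1}$, with coefficients independent of the mode.

The result has some limits. LRS backgrounds and class B are not covered. In vacuum, the closed formulas require distinct expansion rates and a non-zero value of (35). The theory is linear, so the second-order conditions associated with Killing vectors [10] have not been imposed. The Hamiltonian (29) contains higher spatial derivatives and is not in Mukhanov–Sasaki oscillator form.

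For each $j$, the Bianchi IX Hamiltonian describes finitely many unconstrained canonical pairs, and it can be quantized directly on a given background. A natural next step is to use it to study the amplification of perturbations across successive Kasner epochs.
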